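\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}

\title{Exact modular flows across null-cuts\\ and a sharp bound on the Rindler approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vacuum modular flow across a deformed null-cut is non-local. Lu and Wang studied it perturbatively for a free scalar in $1+2$ dimensions. From a partial re-summation for a parabolic cut, they argued that the flow resembles a boost until a parameter $\lambda$, the product of curvature, distance and $e^{2\pi|s|}$, is of order one. We first obtain the finite flow of the free field in closed form, for every continuous cut, every mass and every dimension $d\ge3$. We then prove the criterion without using free fields. In any QFT with the Bisognano--Wichmann property, the modular flow and the boost of a localized state differ in norm by at most a universal constant times $\lambda$ times the graph norm of the state for the boost generator. This holds for null-cuts and for any region with interior and exterior tangent balls. It follows from an inequality between two modular Hamiltonians, whose algebras need not be nested, and it strengthens estimates of Fredenhagen and Hollands. The free solution shows that the linear dependence on $\lambda$ is optimal, and that the two evolved states become orthogonal at large $\lambda$.
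\end{abstract}

\section{Introduction}\label{sec:intro}

The entanglement between a region and its complement is recorded in the full modular Hamiltonian $\hat H$. In QFT it is natural to study $\hat H$ through the flow that it generates,
\begin{equation}
\mathcal O\ \longmapsto\ e^{is\hat H}\,\mathcal O\,e^{-is\hat H}.
\end{equation}
For the vacuum on a Rindler wedge this flow is a boost \cite{BW}, and for a ball in a CFT it is a conformal transformation \cite{HL}. A flow that moves points to points requires such a symmetry \cite{Sorce,ChenWang}, so the generic flow is non-local. Few non-local flows have been described in space-time. A recent example is the massive scalar in an interval \cite{AF}.

Regions bounded by a cut $x^+=\gamma(x^\perp)$ of the null plane $x^-=0$ are a good testing ground, because $\hat H$ is a known integral of the stress tensor \cite{FLPW,CTT,BFKW}. For the free scalar, Morinelli, Tanimoto and Wegener decomposed the modular operator rigorously over the null rays \cite{MTW}. Lu and Wang \cite{LW} asked how the flow acts away from the null plane. In $1+2$ dimensions they found its generator for low-degree polynomial cuts. For the parabola $\gamma=\alpha(x^\perp)^2$ they computed the finite flow to second order in $x^-$, and re-summed part of the series under a stated assumption about its large orders. They concluded that the picture of an approximate local boost fails when $\alpha x^-e^{2\pi s}$ is of order one.

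That picture is used far beyond free fields, but the rigorous results behind it are weaker than this criterion. Fredenhagen \cite{Fred} considered a double cone inside a wedge. He showed that the two flows, averaged over modular time, agree on operators whose support shrinks to a common boundary point. Hollands \cite{Hol18} developed this into an estimate for relative entropies, which decays more slowly than the square root of the distance over the curvature radius. The growth rate $e^{2\pi|s|}$ is known from bounds on modular chaos \cite{FLW,dBL,Hol25}, which concern the response to infinitesimal deformations. We know of no earlier norm estimate that is linear in the distance and valid for a finite deformation at finite modular time.

This paper has two goals. The first is to replace the perturbation theory of \cite{LW} by an exact solution for all cuts, masses and dimensions. The second, which gives our main result, is to prove the criterion in an arbitrary QFT. Suppose that $|\gamma|\le\alpha|x^\perp|^2$, and let $\hat H_0$ belong to the tangent wedge. Let $\psi$ be created from the vacuum by a Hermitian operator in a small region $O$ of that wedge. We show that for all real $s$
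\begin{equation}\label{eq:main}
\begin{gathered}
\big\|(e^{is\hat H_\gamma}-e^{is\hat H_0})\psi\big\|\le C\lambda\,\Big(\|\psi\|^2+\big\|\tfrac1{2\pi}\hat H_0\psi\big\|^2\Big)^{1/2},\\
\lambda=\alpha\,|e^{-2\pi s}-1|\,\sup_O\Big(|x^-|+\frac{|x^\perp|^2}{x^+}\Big),
\end{gathered}
\end{equation}
where $C$ is a pure number. A similar bound holds for general entangling surfaces. These include the ball in a massive interacting theory, where no formula for $\hat H$ is available.

Two ideas are borrowed. The first is to propagate a flow known on a null surface into the bulk; see \cite{Schroer}, and \cite{Penrose} for the null initial value formula. The second is that a product of two modular flows becomes analytic and periodic in modular time when locality allows it \cite{Borchers,BFKW,FLW}. Our additional step is to apply this continuation to one band of modular frequencies at a time, and to sum the bands without loss.

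In \textbf{section} \ref{sec:review} we collect the known facts that we use. In \textbf{section} \ref{sec:free} we solve the free theory. In \textbf{section} \ref{sec:bound} we prove the general bound and show that it is sharp. \textbf{Section} \ref{sec:discussion} discusses the results, and the \textbf{Appendix} proves the analytic lemma on which the bound rests.

\section{Modular Hamiltonians across null-cuts}\label{sec:review}

We write $u=x^-=x^0-x^1$, $v=x^+=x^0+x^1$ and $y=x^\perp\in\mathbb R^n$, with $n=d-2\ge1$. The metric is $-\dd u\,\dd v+\dd y^2$. We also set
\begin{equation}
\tau=2\pi s,\qquad \hat H=2\pi B .
\end{equation}

Let $\M$ be a von Neumann algebra with a cyclic and separating vector $\Omega$, modular operator $e^{-2\pi B}$ and modular conjugation $J$. Let $\K$ and $\K'$ be the closures of $\{a\Omega:a=a^*\}$ for $a\in\M$ and $a\in\M'$ respectively. They are real subspaces. We use the following facts of Tomita--Takesaki theory \cite{Borchers}.
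\begin{enumerate}
\item[(T1)] $JBJ=-B$. Hence $J$ commutes with $e^{i\tau B}$ for real $\tau$.
\item[(T2)] $\K=\{\xi:e^{-\pi B}\xi=J\xi\}$ and $\K'=\{\xi:e^{\pi B}\xi=J\xi\}$. Both are invariant under $e^{i\tau B}$ for real $\tau$.
\item[(T3)] For $\xi\in\K$, the function $e^{i\tau B}\xi$ is continuous on the strip $0\le\im\tau\le\pi$, analytic inside it, and of norm at most $\|\xi\|$. Its value at $t+i\pi$ is $Je^{itB}\xi$.
\end{enumerate}

By a QFT we mean a local, Poincar\'e covariant net of algebras $\A(O)$ with two properties. First, the vacuum is cyclic for every non-empty open region. Second, the modular data $B_0,J_0$ of the wedge $W=\{u<0<v\}$ act as found by Bisognano and Wichmann \cite{BW}:
\begin{equation}\label{eq:BW}
e^{i\tau B_0}\A(O)e^{-i\tau B_0}=\A(\Lambda_\tau O),\qquad J_0\A(O)J_0=\A(jO).
\end{equation}
Here $\Lambda_\tau(u,v,y)=(e^{-\tau}u,e^\tau v,y)$ and $j(u,v,y)=(-u,-v,y)$.

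The light cone of a point $x=(u,v,y)$ with $u\ne0$ meets the null ray $\{(0,v',z)\}$ at $v'=V_x(z)$, where
\begin{equation}
V_x(z)=v-\frac{|z-y|^2}{u}.
\end{equation}
The two sides of a cut $\gamma$ are therefore
\begin{equation}
\R_\gamma=\operatorname{int}\{u<0,\ V_x>\gamma\},\qquad \Lc_\gamma=\operatorname{int}\{u>0,\ V_x<\gamma\},
\end{equation}
with the inequalities imposed for all $z$. The two sides are spacelike separated, because $\min_z(V_x-V_{x'})=(x-x')^2/(u'-u)$ when $u<0<u'$.

For a free scalar of mass $m\ge0$ we label one-particle states by the momentum $k>0$ conjugate to $v$ and by a transverse position $z$. The norm is $\int|\psi|^2\,\dd k\,\dd^nz/(4\pi k)$, and $\phi(0,v,y)$ has wave function $e^{ikv}\delta(z-y)$. Let $\gamma$ be continuous, and let $\M_\gamma$ be the algebra of the field on $\{u=0,\,v>\gamma\}$. By the decomposition over null rays in \cite{MTW}, its commutant is the algebra of $\{u=0,\,v<\gamma\}$, and its modular group is the second quantization of
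\begin{equation}\label{eq:MTW}
(e^{i\tau B_\gamma}\psi)(k,z)=e^{ik(1-e^\tau)\gamma(z)}\,\psi(e^\tau k,z).
\end{equation}
This dilates each null ray about $v=\gamma(z)$, and it is the flow studied in \cite{LW}. Locality gives $\A(\R_\gamma)\subset\M_\gamma\subset\A(\Lc_\gamma)'$.

\section{Finite modular flows of the free scalar}\label{sec:free}

In this section we compute $\phi(\tau,x)=e^{i\tau B_\gamma}\phi(x)e^{-i\tau B_\gamma}$ for $u\neq0$. The flowed field is linear in creation and annihilation operators, so its one-particle wave function determines it. Identities between fields are meant as identities between wave functions, as distributions in $x$. Integrals along null rays are Abel summed.

\subsection{Solution for a general cut}

In momentum space $\phi(x)$ has wave function $\exp i\big(kv+\frac{p^2+m^2}{4k}u-p\cdot y\big)$. The Fourier transform from $p$ to $z$ is Gaussian and gives
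\begin{equation}\label{eq:psi}
\psi_x(k,z)=\Big(\frac{ik}{\pi u}\Big)^{n/2}\exp\Big(ikV_x(z)+\frac{im^2u}{4k}\Big),
\end{equation}
with the principal branch of the power. Applying \eqref{eq:MTW}, we find the wave function of $\phi(\tau,x)$:
\begin{equation}\label{eq:psitau}
\begin{gathered}
\psi^\tau_x(k,z)=\Big(\frac{ik}{\pi u_\tau}\Big)^{n/2}\exp\Big(ikV^\tau_x(z)+\frac{im^2u_\tau}{4k}\Big),\\
u_\tau=e^{-\tau}u,\qquad V_x^\tau=\gamma+e^\tau(V_x-\gamma).
\end{gathered}
\end{equation}
The flow thus acts geometrically on light-cone cuts. It is non-local because $V_x^\tau$ is in general not the light-cone cut of a point, and because the mass term need not match even when it is.

To return to position space, define for $c\ge0$ the Bessel distribution
\begin{equation}\label{eq:bessel}
\mathcal J_c(r)=\sum_{l=0}^\infty\frac{(-c)^l}{l!}\,\frac{r_+^{\,l-1-n/2}}{\Gamma(l-n/2)},\qquad
\int\mathcal J_c(r)\,e^{-qr}\,\dd r=q^{n/2}e^{-c/q}.
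\end{equation}
The terms with negative powers of $r$ are the usual Riesz distributions. The Laplace transform follows term by term for $\operatorname{Re}q>0$. Letting $q\to ik\sgn u$ and comparing with \eqref{eq:psitau}, we obtain
\begin{equation}\label{eq:exact}
\boxed{\ \phi(\tau,x)=(\pi|u_\tau|)^{-n/2}\int\dd^nz\,\dd r\ \mathcal J_{m^2|u_\tau|/4}(r)\ \phi\big(0,\,V^\tau_x(z)-r\sgn u,\,z\big).\ }
\end{equation}
This holds for every continuous $\gamma$ and every real $\tau$.

\subsection{Example: the paraboloid $\gamma(z)=\alpha|z|^2$}

Put $D=e^\tau+\alpha u(e^\tau-1)$ and suppose that $D>0$. For $\alpha>0$ and $x\in\R_\gamma$ this holds at all times, since then $-1<\alpha u<0$. Comparing powers of $z$ gives $V_x^\tau=V_{x(\tau)}$, where
\begin{equation}
u(\tau)=\frac uD,\qquad y(\tau)=\frac{e^\tau y}{D},\qquad v(\tau)=e^\tau v-\frac{\alpha e^\tau(e^\tau-1)|y|^2}{D}.
\end{equation}
This is the conformal trajectory found in \cite{LW} for $m=0$. Dividing \eqref{eq:psitau} by \eqref{eq:psi} gives
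\begin{equation}
\psi_x^\tau=\Big(\frac{e^\tau}D\Big)^{n/2}e^{b/(ik)}\,\psi_{x(\tau)},\qquad
b=\frac{m^2}4\big(u(\tau)-u_\tau\big)=-\frac{m^2\alpha u^2(1-e^{-\tau})}{4D}.
\end{equation}
We now use $e^{-c/q}=1-\int_0^\infty\sqrt{c/r}\,J_1(2\sqrt{cr})\,e^{-qr}\dd r$ with $c=|b|$ and $q\to-ik\sgn b$. The result is
\begin{equation}\label{eq:parab}
\begin{aligned}
\phi(\tau,x)=\Big(\frac{e^\tau}D\Big)^{n/2}\Big[\phi(x(\tau))-\int_0^\infty\dd r\,&\sqrt{|b|/r}\;J_1\big(2\sqrt{|b|r}\big)\\
&\times\phi\big(u(\tau),\,v(\tau)+r\sgn b,\,y(\tau)\big)\Big].
\end{aligned}
\end{equation}
The massive flow is the conformal one, with a Bessel tail along a single null ray.

As a check, the non-local part of $\partial_s\phi$ at $s=0$ is $-\frac\pi2\alpha m^2u^2\partial_v^{-1}\phi$. The field equation gives $\partial_v^{-1}\phi=-4\partial_u(m^2-\partial_y^2)^{-1}\phi$. For $n=1$ the term becomes
\begin{equation}
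\pi\alpha m\,u^2\,\partial_u\int\dd y'\,e^{-m|y-y'|}\phi(u,v,y'),
\end{equation}
which is the non-local term in the flow equation of \cite{LW}.

The re-summation in \cite{LW} concerns the field $\tilde\phi$ from which the conformal motion has been stripped, which amounts to starting the flow at $x(-\tau)$. The exact answer is
\begin{equation}
\tilde\phi(\tau,x)=\exp\big(\tilde b\,\partial_v^{-1}\big)\phi(x),\qquad
\tilde b=-\frac{m^2u}4\,\frac{\tilde\lambda}{1-\tilde\lambda},\qquad \tilde\lambda=\alpha u(e^\tau-1),
\end{equation}
where $\tilde b$ is held fixed when $\partial_v^{-1}$ acts. Its only singularity is at $\tilde\lambda=1$, where the reference trajectory $x(-\tau)$ reaches infinity. The flow \eqref{eq:psitau} itself is regular for all $\tau$.

\subsection{General non-local structure}

\paragraph{Generator.} From \eqref{eq:psi} we have $z\psi_x=(y+\frac u2\partial_v^{-1}\partial_y)\psi_x$. Differentiating \eqref{eq:psitau} at $\tau=0$ therefore gives, for every polynomial cut,
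\begin{equation}
i[B_\gamma,\phi(x)]=\Big[v\partial_v-u\partial_u-\gamma\Big(y+\frac u2\,\partial_v^{-1}\partial_y\Big)\partial_v\Big]\phi(x).
\end{equation}

\paragraph{Local flows.} Suppose that $\phi(\tau,x)$ is a multiple of some $\phi(x')$, for a single $\tau\ne0$ and a single $x$ with $u\ne0$. Then $u'\neq0$, since $|\psi_x^\tau|$ does not depend on $z$. The ratio $\psi_x^\tau/\psi_{x'}$ is independent of $k$ only if $V^\tau_x=V_{x'}$ and $m^2(u_\tau-u')=0$. The first condition says that $(1-e^\tau)\gamma=V_{x'}-e^\tau V_x$. Hence
\begin{equation}
\gamma(z)=\alpha|z|^2+\beta\cdot z+\gamma_0,\qquad m\alpha=0,
\end{equation}
where we used $(1-e^\tau)\alpha=1/u_\tau-1/u'$. For every other cut, no field off the null plane flows to a multiple of a point field at any non-zero time.

\paragraph{Correlators.} Take $x\in\R_\gamma$ and $x'\in\Lc_\gamma$, and set
\begin{equation}
\Phi(z)=e^\tau(V_x-\gamma)+(\gamma-V_{x'}),\qquad \mu=\tfrac14m^2(u'-u_\tau)\geq 0 .
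\end{equation}
Since $\Phi\ge\min(1,e^\tau)(V_x-V_{x'})$, the function $\Phi$ is positive and grows at least quadratically. The inner product of $\psi_{x'}$ and $\psi_x^\tau$ contains the factor $e^{ik\Phi-i\mu/k}$. At fixed $z$ we may therefore rotate the contour to $k=iq$, which gives
\begin{equation}\label{eq:corr}
\langle\phi(x')\phi(\tau,x)\rangle=\frac{1}{2\pi^{n+1}(u'|u_\tau|)^{n/2}}\int\dd^nz\,\Big(\frac\mu\Phi\Big)^{n/2}K_n\big(2\sqrt{\mu\Phi}\big).
\end{equation}
For $m=0$ the integrand is $\Gamma(n)/(2\Phi^n)$. The result is real, so $[\phi(x'),\phi(\tau,x)]=0$, as Tomita's theorem requires. This extends to all cuts and all times the check made in \cite{LW} for the parabola at first order in $\tau$.

\section{The Rindler approximation in a general QFT}\label{sec:bound}

We now leave the free theory. Nothing in the first two subsections uses a formula for the modular Hamiltonian of the deformed region.

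\subsection{Comparing two modular Hamiltonians}

Let $\M$ and $\M_0$ be any two von Neumann algebras with a common cyclic and separating vector. Neither has to contain the other. For $\psi\in\K_0$ write
\begin{equation}
\psi(\tau)=e^{i\tau B_0}\psi,\qquad N(\psi)=\big(\|\psi\|^2+\|B_0\psi\|^2\big)^{1/2}.
\end{equation}
We say that $\psi$ is \emph{inside at time} $t\in\mathbb R$ if
\begin{equation}\label{eq:inside}
\psi(t)\in\K\qquad\text{and}\qquad J_0\psi(t)\in\K' .
\end{equation}
For $\psi=a\Omega$ with $a=a^*$, this holds when the reference flow keeps $a$ in $\M$ and keeps its mirror image in $\M'$. Let $\D_L$ be the closed real subspace of those $\psi\in\K_0$ that are inside at all times $|t|<L$.

\begin{theorem}\label{thm:abstract}
Let $\psi\in\K_0\cap\dom B_0$ and $C=5\times10^4$.
\begin{enumerate}
\item[(i)] If $\psi\in\D_L$ with $L\ge5$, then $\psi\in\dom B$ and
\begin{equation}\label{eq:gen}
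\|(B-B_0)\psi\|\le Ce^{-L}N(\psi).
\end{equation}
\item[(ii)] Suppose that $\psi$ is inside at all times $t$ with $\varepsilon_+e^t<1$ and $\varepsilon_-e^{-t}<1$, where $0\le\varepsilon_\pm\le e^{-6}$. Then for all real $\tau$
\begin{equation}\label{eq:flow}
\|(e^{i\tau B}-e^{i\tau B_0})\psi\|\le C\big(\varepsilon_+|e^\tau-1|+\varepsilon_-|e^{-\tau}-1|\big)N(\psi).
\end{equation}
\end{enumerate}
\end{theorem}

We have not tried to optimize $C$. The proof rests on the following lemma, which is proved in the \textbf{Appendix}.

\begin{lemma}
Let $\psi\in\D_L$ with $L\ge4$, and put $\varepsilon=e^{-L}$. Let $\omega\ge1$, and let $E$ be the spectral projection of $B$ for a subset of $[-\omega,\omega]$. Then
\begin{equation}
G_\psi(\tau)=e^{-i\tau B}E\,\psi(\tau),\qquad -L<\tau<L,
\end{equation}
extends to an analytic, $2\pi i$-periodic function on $|\operatorname{Re}\tau|<L$ with values in the range of $E$. For all real $\theta$,
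\begin{equation}\label{eq:bern}
\|G_\psi'(i\theta)\|\le120\,\varepsilon\omega\,e^{10\varepsilon\omega|\theta|}\,\|\psi\|.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Let $E_0$ be the spectral projection for $|B|\le1$. For $l\ge1$ let $E_l^\pm$ be the one for $2^{l-1}<\pm B\le2^l$. For any such $E$, with $\omega=1$ or $\omega=2^l$ respectively, define
\begin{equation}
T_E\psi=BE\psi-EB_0\psi=iG_\psi'(0).
\end{equation}
In Steps 1 and 2 we only need $L\ge4$.

\emph{Step 1: low frequencies.} Setting $\theta=0$ in \eqref{eq:bern} gives
\begin{equation}\label{eq:low}
\|T_E\psi\|\le120\,\varepsilon\omega\|\psi\|.
\end{equation}

\emph{Step 2: high frequencies.} Let $E=E_l^+$, and suppose for this step that $\psi\in\dom B_0^2$. Then $\xi=\psi''(0)=-B_0^2\psi$ lies in $\D_L$, because the conditions \eqref{eq:inside} pass to limits of real difference quotients. On the real axis $e^{i\tau B}G_\psi=E\psi(\tau)$, so
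\begin{equation}
(\partial_\tau+iB)^2G_\psi=G_\xi .
\end{equation}
Since $B$ is bounded on the range of $E$, this identity continues analytically. Differentiate it once and put $Y(\theta)=e^{-\theta B}G'_\psi(i\theta)$. We obtain
\begin{equation}
Y''(\theta)=-e^{-\theta B}G_\xi'(i\theta).
\end{equation}
The derivatives of $G_\psi$ are periodic in $\theta$, and $B\ge\omega/2$ on the range of $E$. So $Y$ and $Y'$ decay exponentially as $\theta\to+\infty$, and $Y(0)=\int_0^\infty\theta\,Y''(\theta)\,\dd\theta$. We apply \eqref{eq:bern} to $\xi$ and use $10\varepsilon\le1/4$:
\begin{equation}\label{eq:high}
\|T_E\psi\|\le120\,\varepsilon\omega\|\xi\|\int_0^\infty\theta\,e^{-\omega\theta/4}\,\dd\theta=1920\,\frac\varepsilon\omega\,\|B_0^2\psi\| .
\end{equation}
For $E_l^-$ we integrate over $\theta<0$ and get the same bound.

\emph{Step 3: summing the bands.} Now let $\psi\in\D_L\cap\dom B_0$ with $L\ge5$. For $\omega=2^l$, average $\psi(t)$ over $|t|\le1/\omega$ with the normalized triangular weight. The result is
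\begin{equation}
\psi_l=h_l(B_0)\psi,\qquad h_l(\beta)=\Big(\frac{\sin(\beta/2\omega)}{\beta/2\omega}\Big)^2 .
\end{equation}
Both $\psi_l$ and $\psi-\psi_l$ lie in $\D_{L-1}\cap\dom B_0$, and $\psi_l\in\dom B_0^2$. With $M_l(\beta)=\min(\omega,\beta^2/\omega)$ we have
\begin{equation}
0\le\omega\,(1-h_l)\le M_l,\qquad \beta^2h_l/\omega\le4M_l .
\end{equation}
Apply \eqref{eq:low} to $\psi-\psi_l$ and \eqref{eq:high} to $\psi_l$, both with $L-1$ in place of $L$. This gives
\begin{equation}
\|T_{E_l^\pm}\psi\|\le7800\,e^{1-L}\,\|M_l(B_0)\psi\|.
\end{equation}
Splitting the sum at $2^l=|\beta|$ gives two geometric series, so $\sum_lM_l(\beta)^2\le\frac83\beta^2$. Using \eqref{eq:low} for $E_0$, we conclude that
\begin{equation}
\sum_E\|T_E\psi\|^2\le e^{-2L}\Big(120^2\|\psi\|^2+\tfrac{16}3(7800\,e)^2\|B_0\psi\|^2\Big)\le C^2e^{-2L}N(\psi)^2 .
\end{equation}
The projections are orthogonal and sum to the identity. Since $\sum_E\|EB_0\psi\|^2$ is finite, so is $\sum_E\|BE\psi\|^2$. Hence $\psi\in\dom B$, and \eqref{eq:gen} follows.

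\emph{Step 4: finite times.} Put $L_\pm=-\ln\varepsilon_\pm\in[6,\infty]$. For $5-L_-\le t\le L_+-5$, the vector $\psi(t)$ lies in $\D_L$ with $L=\min(L_+-t,L_-+t)\ge5$, and $N(\psi(t))=N(\psi)$. If both $L_\pm$ are infinite, we take $L$ arbitrarily large. By (i),
\begin{equation}
\Big\|\frac{\dd}{\dd t}\,e^{-itB}\psi(t)\Big\|=\|(B-B_0)\psi(t)\|\le C(\varepsilon_+e^t+\varepsilon_-e^{-t})N(\psi).
\end{equation}
Integrating from $0$ to $\tau$ proves \eqref{eq:flow} for $\tau$ in this range. Outside the range, the bracket in \eqref{eq:flow} is at least $e^{-5}-e^{-6}>2/C$. The bound then follows from unitarity.
\end{proof}

\subsection{Null-cuts and general entangling surfaces}

Take any QFT in the sense of section \ref{sec:review}, and let $\M_0=\A(W)$. Let $R$ and $\bar R$ be spacelike separated, non-empty open regions. Let $\M$ be any algebra with
\begin{equation}
\A(R)\subset\M\subset\A(\bar R)' .
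\end{equation}
The vacuum is then cyclic and separating for $\M$, and we do not need Haag duality. For an open set $O\subset W$ define
\begin{equation}
\rho_+=\sup_O\Big(v+\frac{|y|^2}{|u|}\Big),\qquad \rho_-=\sup_O\Big(|u|+\frac{|y|^2}{v}\Big).
\end{equation}
Both lengths scale linearly when $O$ is shrunk towards the origin. Let $\K(O)$ be the closure of $\{a\Omega:a=a^*\in\A(O)\}$. It contains $\phi(f)\Omega$ for every self-adjoint smeared field affiliated with $\A(O)$ that has $\Omega$ in its domain.

\begin{theorem}\label{thm:qft}
Consider either of the following cases.
\begin{enumerate}
\item[(a)] $R=\R_\gamma$ and $\bar R=\Lc_\gamma$, with $|\gamma(z)|\le\alpha|z|^2$ for all $z$. Put $\varepsilon_+=0$ and $\varepsilon_-=\alpha\rho_-$.
\item[(b)] $R\supset\mathcal C_\ell$ and $\bar R\supset j\mathcal C_\ell$, where $\mathcal C_\ell=\{|x^0|+|\vec x-\ell\vec e_1|<\ell\}$ is the double cone over a ball of radius $\ell$ touching the origin. Put $\varepsilon_\pm=\rho_\pm/2\ell$.
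\end{enumerate}
If $\varepsilon_\pm\le e^{-6}$, then \eqref{eq:flow} holds for every $\psi\in\K(O)\cap\dom B_0$ and all real $\tau$. Moreover $\|(B-B_0)\psi\|\le C\max(\varepsilon_+,\varepsilon_-)N(\psi)$.
\end{theorem}

\begin{proof}
By \eqref{eq:BW}, $\psi$ is inside at time $t$ whenever $\Lambda_tO\subset R$ and $j\Lambda_tO\subset\bar R$. By Theorem \ref{thm:abstract}, it suffices to check these inclusions when $\varepsilon_+e^t<1$ and $\varepsilon_-e^{-t}<1$.

(a) For $x\in O$, the Cauchy--Schwarz inequality gives
\begin{equation}
|z|^2\le(|y|+|z-y|)^2\le\Big(\frac{|y|^2}v+|u|\Big)\Big(v+\frac{|z-y|^2}{|u|}\Big)\le\rho_-V_x(z).
\end{equation}
Since $V_x>0$, we get $e^tV_x>\alpha|z|^2\ge|\gamma|$ when $e^t>\alpha\rho_-$. Now $V_{\Lambda_tx}=e^tV_x$ and $V_{j\Lambda_tx}=-e^tV_x$, so both inclusions hold.

(b) We have the identities
\begin{equation}
\begin{aligned}
(\ell-x^0)^2-|\vec x-\ell\vec e_1|^2&=-u(2\ell-v)-|y|^2,\\
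(\ell+x^0)^2-|\vec x-\ell\vec e_1|^2&=v(2\ell+u)-|y|^2 .
\end{aligned}
\end{equation}
They show that a point of $W$ lies in $\mathcal C_\ell$ if $v+|y|^2/|u|<2\ell$ and $|u|+|y|^2/v<2\ell$. The boost $\Lambda_t$ multiplies these two expressions by $e^t$ and $e^{-t}$. So $\Lambda_tO\subset\mathcal C_\ell$, and hence $j\Lambda_tO\subset j\mathcal C_\ell$.
\end{proof}

Case (a) is the bound \eqref{eq:main}. It applies at every point of a cut with bounded second derivatives, because translations and null rotations remove the constant and linear terms of $\gamma$. Case (b) applies at every point of a compact $C^2$ entangling surface on a constant-time slice.

The factor $N(\psi)$ need not grow as the operator shrinks. If $a$ is the boost average $\int g(t)\,e^{itB_0}a_0e^{-itB_0}\dd t$ with a fixed real test function $g$, then $N(a\Omega)\le(\|g\|_1+\|g'\|_1)\|a_0\|$ whatever the size of the support of $a_0$.

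The theorem also controls relative entropies. Let $U\in\A(O)$ be unitary, with $U\Omega$ and $U^*\Omega$ in $\dom B_0$. The entropy of the state $U\Omega$ relative to the vacuum is $S_{\M}=2\pi\langle U\Omega,BU\Omega\rangle$; see for example \cite{CMS}. Applying Theorem \ref{thm:qft} to the real and imaginary parts of $U$ gives
\begin{equation}\label{eq:entropy}
|S_\M-S_{\A(W)}|\le2\pi C\max(\varepsilon_+,\varepsilon_-)\big(N(U\Omega)^2+N(U^*\Omega)^2\big)^{1/2}.
\end{equation}
This is linear in the distance over the curvature radius, whereas the estimate of \cite{Hol18} decays more slowly than the square root.

\subsection{Crossover at fixed $\lambda$}

We return to the free scalar to test the bound. Let $\gamma$ be continuous, with $|\gamma|\le\alpha|z|^2$ and $\gamma(z)=Q(z)+o(|z|^2)$ at the origin for a quadratic form $Q\ne0$. Let $f$ be a real test function with compact support in $W$. Write $\chi_m$ for the wave function of $\phi(f)$ at mass $m$, and assume $\chi_0\ne0$. We shrink the operator by setting $f_\delta(x)=\delta^{-(n+4)/2}f(x/\delta)$, and define
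\begin{equation}
\mathcal E=\big\|(e^{i\tau B_\gamma}-e^{i\tau B_0})\phi(f_\delta)\Omega\big\|,\qquad \lambda_\delta=\delta\,|e^{-\tau}-1| .
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $\delta\to0$, with $\tau\neq0$ allowed to depend on $\delta$. Then $N(\phi(f_\delta)\Omega)$ stays bounded, and the following hold for every $m\geq0$.
\begin{enumerate}
\item[(i)] If $\lambda_\delta\to0$, then $\liminf\mathcal E/\lambda_\delta\ge\|kQ\chi_0\|>0$.
\item[(ii)] If $\lambda_\delta\to\lambda<\infty$, then
\begin{equation}\label{eq:cross}
\mathcal E^2\to F(\lambda)=\int\frac{\dd k\,\dd^nz}{4\pi k}\,4\sin^2\Big(\frac{\lambda kQ(z)}2\Big)|\chi_0(k,z)|^2 .
\end{equation}
Moreover $F(\lambda)\to2\|\chi_0\|^2$ as $\lambda\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:psi}, the wave function of $\phi(f_\delta)$ is $\delta^{-n/2}\chi_{\delta m}(\delta k,z/\delta)$. Insert this in \eqref{eq:MTW} and rescale $k$ and $z$. We obtain the exact expression
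\begin{equation}
\mathcal E^2=\int\frac{\dd k\,\dd^nz}{4\pi k}\,4\sin^2\Big(\frac{\lambda_\delta k}2\,\frac{\gamma(\delta z)}{\delta^2}\Big)|\chi_{\delta m}(k,z)|^2 .
\end{equation}
As $\delta\to0$, $\chi_{\delta m}\to\chi_0$ pointwise by \eqref{eq:psi}. The convergence also holds in norm. Indeed, the momentum space wave functions are bounded, uniformly in the mass, by a constant times any negative power of $1+k+p^2/4k$. A large such power is square integrable for $\dd k\,\dd^np/k$ because $n\ge1$, so dominated convergence applies. The same argument for the boost derivative of $f$ shows that $N$ stays bounded.

Since $\gamma(\delta z)/\delta^2\to Q(z)$, Fatou's lemma gives (i) and dominated convergence gives \eqref{eq:cross}. Finally $Q(z)\neq0$ for almost every $z$. The Riemann--Lebesgue lemma in $k$ then gives the limit of $F$.
\end{proof}

Theorem \ref{thm:qft}(a) bounds $\mathcal E$ from above by a constant times $\lambda_\delta$, and part (i) bounds it from below in the same way. So neither the power of the distance nor the growth rate $e^{2\pi|s|}$ can be improved.

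The overlap of the two evolved states is $\langle\chi_0,e^{\pm i\lambda kQ}\chi_0\rangle$ in the limit of part (ii). The same Riemann--Lebesgue argument shows that it vanishes as $\lambda\to\infty$.

\section{Discussions}\label{sec:discussion}

We have solved the finite modular flow of a free scalar across any continuous null-cut, and bounded the error of the Rindler approximation in a general QFT. The results answer the questions raised in \cite{LW} as follows.

\begin{itemize}
\item \emph{What controls the approximation.} It is controlled by the time for which the boost keeps the operator inside the region and its mirror image outside. For a null-cut this gives the parameter $\lambda$ of \eqref{eq:main}. Masses and couplings enter the bound only through $N(\psi)$.

\item \emph{When it is valid.} Across a null-cut, the error is of order $\alpha\rho_-$ for \emph{all} $s>0$, as the operator is boosted towards the null plane. For $s<0$ it stays small until $2\pi|s|\approx-\ln(\alpha\rho_-)$. This is the time scale proposed in \cite{LW}. The sign of $s$ is opposite because their stripped field starts at $x(-\tau)$. For a general entangling surface the bound grows in both time directions.

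\item \emph{How it fails.} In the free theory the error follows the smooth crossover \eqref{eq:cross}, which depends on the Hessian of the cut and not on the mass. Null rays at different transverse positions acquire different phases, and the flowed state becomes orthogonal to the boosted one.
\end{itemize}

Several questions remain open. Theorem \ref{thm:qft} concerns the vacuum modular Hamiltonian. An extension to excited states would need a comparison of two states on one algebra. The constant $C$ is large, and we do not know its best value. Finally, Theorem \ref{thm:sharp} shows that the universal bound is optimal, but it does not determine the crossover function of an interacting theory.

\section{Appendix}\label{sec:appendix}

Here we prove the Lemma of section \ref{sec:bound}. We normalize $\|\psi\|=1$ and write $G=G_\psi$ and $\tau=t+i\theta$.

\subsection{Periodic continuation}

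By (T1), $\bar E=JEJ$ is the spectral projection of $B$ for the reflected set. By (T3) for $\M_0$, $\psi(\tau)$ is defined for $0\le\theta\le\pi$. For all real $t$ put
\begin{equation}
\begin{aligned}
G_+(\tau)&=e^{-i\tau B}E\,\psi(\tau), &&0\le\theta\le\pi,\\
G_-(\tau)&=Je^{-\pi B}e^{-i\bar\tau B}\bar E\,\psi(\bar\tau), &&-\pi\le\theta\le0 .
\end{aligned}
\end{equation}
Each function is continuous on its strip and analytic inside; for $G_-$ this uses the antilinearity of $J$. Both take values in the range of $E$ and have norm at most $e^{\pi\omega}$.

Let $|t|<L$. The vector $\eta=e^{-itB}\psi(t)$ lies in $\K$ by \eqref{eq:inside}. So (T2) gives
\begin{equation}
G_-(t)=J\bar Ee^{-\pi B}\eta=J\bar EJ\eta=E\eta=G_+(t).
\end{equation}
The vector $\eta'=\psi(t+i\pi)=J_0\psi(t)$ lies in $\K'$. So (T1) and (T2) give
\begin{equation}
G_-(t-i\pi)=Je^{-itB}\bar E\eta'=e^{-itB}EJ\eta'=e^{-itB}Ee^{\pi B}\eta'=G_+(t+i\pi).
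\end{equation}
By Morera's theorem, $G_\pm$ join to an analytic, $2\pi i$-periodic function $G$ on $|t|<L$. The two displays also show that $\|G\|\le1$ on the segments $\theta=0$ and $\theta=\pm\pi$.

In the variable $w=e^\tau$, each strip is a half-plane. There $\|G_\pm\|\le e^{\pi\omega}$, and $\|G_\pm\|\le1$ on the part $\varepsilon<|w|<1/\varepsilon$ of the real axis. Let $\vartheta(w)$ be the total angle subtended at $w$ by the rest of the real axis. It is bounded and harmonic, with boundary value $\pi$ on that rest and $0$ elsewhere. The function $\ln\|G_\pm\|-\omega\vartheta$ is subharmonic and bounded above. It is non-positive on the boundary, apart from finitely many points. The maximum principle therefore gives $\|G_\pm\|\le e^{\omega\vartheta}$.

For $|t|\le L-\ln2$ we have $\varepsilon e^{|t|}\le1/2$, and hence
\begin{equation}
\vartheta=\sum_\pm\arctan\frac{2\varepsilon e^{\pm t}|\sin\theta|}{1-\varepsilon^2e^{\pm2t}}\le\frac{16}3\,\varepsilon\cosh t\,|\sin\theta| .
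\end{equation}
With $\nu=\varepsilon\omega$ we conclude that
\begin{equation}\label{eq:growth}
\|G(t+i\theta)\|\le\exp\big(6\nu\cosh t\,|\sin\theta|\big),\qquad|t|\le L-\ln2 .
\end{equation}

\subsection{Bound on the derivative}

Suppose first that $\nu\le1/4$, and let $e^X=1/(2\nu)$. Since $\nu\ge\varepsilon$, we have $X\le L-\ln2$. On the lines $t=\pm X$ the exponent in \eqref{eq:growth} is at most $\frac32+6\nu^2<2$. Expand $G=\sum_{p\in\mathbb Z}c_pe^{p\tau}$ and compute each coefficient on the line $t=X\sgn p$. This gives $\|c_p\|\le e^2(2\nu)^{|p|}$ for $p\neq0$. Therefore
\begin{equation}
\|G'(i\theta)\|\le2e^2\sum_{p\ge1}p\,(2\nu)^p=\frac{4e^2\nu}{(1-2\nu)^2}\le16e^2\nu\le120\,\nu .
\end{equation}

Suppose next that $\nu>1/4$. The circle of radius $r=1/(4\nu)<1$ about $i\theta$ lies in the domain of \eqref{eq:growth}, because $L\ge4$. Since $6\cosh1<10$, on this circle $\|G\|\le e^{10\nu(|\theta|+r)}$. Cauchy's estimate gives
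\begin{equation}
\|G'(i\theta)\|\le4e^{5/2}\,\nu\,e^{10\nu|\theta|}\le120\,\nu\,e^{10\nu|\theta|}.
\end{equation}
The two cases together prove \eqref{eq:bern}. \hfill$\square$

\end{document}
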